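\documentclass[12pt,twoside,reqno,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,url}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\lk}{lk}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{On counting flag-no-square $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many flag-no-square (fns) triangulations can a $4$-manifold of Euler characteristic $x$ have? Kalmanovich, Nevo and Sorcar showed that there can be $2^{\Omega(x\log x)}$ of them, and that there are at most $2^{O(x^{3/2}\log x)}$. We give a short proof of their theorem. For the lower bound we glue two copies of a punctured manifold by a permutation of its boundary spheres, and observe that only quadratically many permutations can yield the same complex. In addition we show that (i) the triangulations so obtained are all PL-homeomorphic, and (ii) the upper bound improves to $2^{O(x\log x)}$, which matches the lower bound for all large even $x$.
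\end{abstract}

\maketitle

\section{Introduction}
A simplicial complex is \emph{flag} if every set of pairwise adjacent vertices is a face. It is \emph{flag-no-square} (fns) if moreover its graph has no induced $4$-cycle. Manifolds are compact and connected, and have no boundary unless we say otherwise. We write $f_i$ for the number of $i$-dimensional faces, $\chi$ for the Euler characteristic and $\lk_v(N)$ for the link of a vertex $v$ in $N$. Distances are measured in the $1$-skeleton.

Every manifold of dimension at most $3$ has a fns triangulation, by Dranishnikov~\cite{Dra99} and Przytycki and \'Swi\k{a}tkowski~\cite{PS09}, and no manifold of dimension at least $5$ has one, by Januszkiewicz and \'Swi\k{a}tkowski~\cite{JS03}. In dimension $4$ there are hyperbolic examples~\cite[Remark 4.4(2)]{PS09}, while Kopczy\'nski, Pak and Przytycki~\cite{KPP12} proved that every example satisfies $f_0\le\chi$. Thus the number $t(M)$ of isomorphism classes of fns triangulations of a $4$-manifold $M$ is finite. So is the number $t(x)$ of isomorphism classes of all fns triangulated $4$-manifolds with Euler characteristic $x$.

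Kalmanovich, Nevo and Sorcar~\cite{KNS} estimated these numbers. They introduced the \emph{star connected sum}, which glues two fns manifolds along a vertex link, and a similar handle operation. With these they assigned to each permutation a triangulation of a fixed manifold. Most of their work goes into decorating this triangulation so that the permutation can be read off from its graph metric.

We keep their gluing along links and their use of permutations, but we never recover the permutation from the triangulation. It is enough to bound the number of permutations that give the same triangulation, and this needs no decorations. We use one operation, the star connected sum performed at several vertices at once.

Call a nonempty set $S$ of vertices of $N$ \emph{sparse} if its elements are at pairwise distance at least $5$. Let $N-S$ be the subcomplex induced on the remaining vertices, and let $L_S=\bigcup_{s\in S}\lk_s(N)$.

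\begin{definition}
Let $S$ and $S'$ be sparse sets in disjoint complexes $N$ and $N'$, and let $\phi:L_S\to L_{S'}$ be a simplicial isomorphism. The \textbf{multiple star sum} $N\#_\phi N'$ is the union of $N-S$ and $N'-S'$, with $L_S$ identified with $L_{S'}$ by $\phi$.
\end{definition}

\begin{lemma}\label{lem:sum}
If $N$ and $N'$ are fns PL $4$-manifolds, then so is $N\#_\phi N'$, and
$\chi(N\#_\phi N')=\chi(N)+\chi(N')-2|S|$.
\end{lemma}

The case $|S|=1$ is in \cite[Lemma 1.3]{KNS}, and our proof adapts the argument given there. The next lemma takes the place of the metric reconstruction.

\begin{lemma}\label{lem:rigid}
Let $B$ be a triangulated $4$-manifold with boundary and let $T$ be a triangulated $4$-manifold. There are at most $120f_4(T)$ injective simplicial maps $B\to T$.
\end{lemma}

This rigidity is standard. For example, it underlies the isomorphism signatures of Burton~\cite[Section 3]{Bur11}, who also counts triangulations by counting labelled gluings and dividing by a multiplicity.

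The construction starts from the same examples as in~\cite{KNS}. We need only the following.
\begin{equation}\tag{$*$}\label{eq:seed}
\parbox{0.82\textwidth}{There is an orientable fns PL $4$-manifold $M$ containing a sparse set of three vertices $u,v,w$.}
\end{equation}
To see this, recall from \cite[Remark 4.4(2)]{PS09} that $\mathbb H^4$ has a fns tessellation $\mathcal T$ by regular simplices, whose vertex links are boundaries of the $600$-cell. Its symmetry group is transitive on vertices, has finite stabilizers, and is residually finite, being finitely generated and linear~\cite{Mal40}. Only finitely many nontrivial symmetries move a given vertex by less than $20$. Choose a normal subgroup $\Gamma$ of finite index that avoids them and preserves orientation. By normality, each nontrivial element of $\Gamma$ moves every vertex by at least $20$. The covering $\mathcal T\to M=\mathcal T/\Gamma$ therefore preserves distances up to $10$ and is an isomorphism on balls of radius $2$. So $M$ is fns, and we take for $u,v,w$ the ends and the midpoint of a shortest path of length $10$.

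From \eqref{eq:seed} and the two lemmas we obtain the lower bounds in the following theorem. It comprises Theorem 1.8 of~\cite{KNS} together with the version for every large even Euler characteristic stated in the abstract of~\cite{KNS}. Logarithms are natural.

\begin{theorem}[Kalmanovich--Nevo--Sorcar]\label{thm:main}
\leavevmode
\begin{enumerate}[(i)]
\item For every sufficiently large integer $k$ there is a $4$-manifold $M_k$ with $\chi(M_k)=\Theta(k)$ and $t(M_k)\ge k!$. For every sufficiently large even $x$ there is a $4$-manifold $G_x$ with $\chi(G_x)=x$ and
$$t(G_x)=2^{\Omega(x\log x)}.$$
\item With $b=e^5$, we have $t(x)<b^{x^{3/2}\log x}$ for all $x\ge2$.
\end{enumerate}
\end{theorem}

It is asked in \cite[Section 4]{KNS} whether the upper bound can be improved. A separate short argument closes the gap between (i) and (ii), up to the constant in the exponent.

\begin{theorem}\label{thm:sharp}
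There is an integer $C$ such that every fns $4$-manifold satisfies $f_4\le C\chi$. Consequently $t(x)\le x^{5Cx}$ for all $x\ge 1$.
\end{theorem}

Section~\ref{sec:proofs} contains the proofs of the two lemmas and of Theorem~\ref{thm:main}(ii). The latter counts graphs, as in~\cite{KNS}, and we include proofs of the vertex and edge bounds that are quoted there. Theorem~\ref{thm:main}(i) is proved in Section~\ref{sec:lower}, which completes the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:sharp}, and Section~\ref{sec:open} lists some remaining questions.

\section{Proofs}\label{sec:proofs}
We use throughout that links in a flag complex are induced subcomplexes, and that induced subcomplexes of a fns complex are fns.

\begin{proof}[Proof of Lemma~\ref{lem:sum}]
Write $T=N\#_\phi N'=B\cup B'$, where $B=N-S$ and $B'=N'-S'$, and let $L$ be the identified copy of $L_S$ and $L_{S'}$. By sparseness, the links that make up $L$ are disjoint and no edge joins two of them. Hence $L$ is induced in both $B$ and $B'$. It follows that $T$ is a simplicial complex in which $B$ and $B'$ are induced subcomplexes with intersection $L$.

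The closed stars of the vertices of $S$ are disjoint PL balls, and $B$ is the complement of their interiors. So $B$ is a connected PL manifold whose boundary $L$ consists of $|S|$ three-spheres, and $\chi(B)=\chi(N)-|S|$. The same holds for $B'$ and $N'$. Thus $T$ is a closed connected PL manifold, and $\chi(L)=0$ gives the formula for $\chi(T)$.

No edge joins a vertex of $B\setminus L$ to a vertex of $B'\setminus L$. So every clique of $T$ lies in $B$ or in $B'$, and $T$ is flag.

Suppose that $T$ has an induced $4$-cycle. It lies in neither $B$ nor $B'$, so it has vertices $a\in B\setminus L$ and $a'\in B'\setminus L$. These are nonadjacent, hence opposite, and the other two vertices $y,z$ lie in $L$. Say $y\in\lk_r(N)$ and $z\in\lk_s(N)$ with $r,s\in S$. The walk $r,y,a,z,s$ in $N$ has length $4$, so $r=s$. But $y$ is not adjacent to $z$, and $a\notin L$ is not adjacent to $s$. Thus $s,y,a,z$ is an induced $4$-cycle of $N$, which is impossible.
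\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
Let $\alpha:B\to T$ be injective and simplicial, and let $F,F'$ be facets of $B$ that share a tetrahedron. Exactly two facets of $T$ contain $\alpha(F\cap F')$. One is $\alpha(F)$, so the other is $\alpha(F')$. Hence $\alpha|_F$ determines $\alpha|_{F'}$. Since $B$ is a connected manifold, any two of its facets are joined by a sequence of such steps. So $\alpha$ is determined by its restriction to one fixed facet, for which there are $5!\,f_4(T)$ choices.
\end{proof}

For the upper bounds, let $T$ be any fns $4$-manifold. The link of a triangle $\tau$ is a cycle, and its length $\ell(\tau)$ is at least $5$ because this cycle is fns. The following computation is that of \cite[Theorem 4.1]{KPP12}.

\begin{lemma}\label{lem:euler}
We have $10(\chi-f_0)=\sum_\tau(\ell(\tau)-5)$, where $\tau$ runs over the triangles of $T$. In particular $f_0\le\chi$.
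\end{lemma}
\begin{proof}
Each tetrahedron lies in two facets, so $2f_3=5f_4$. Each edge link has Euler characteristic $2$, and summing over the edges gives $2f_1=3f_2-6f_3+10f_4$. Eliminating $f_1$ and $f_3$ we get $\chi=f_0-\frac12f_2+f_4$. Finally, $\sum_\tau\ell(\tau)=10f_4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $\chi(T)=x$, so that $T$ has at most $x$ vertices. We first bound the number of edges; compare \cite[Theorem 1]{GHS02}. Cliques of $T$ have at most $5$ vertices. The common neighbors of two nonadjacent vertices $y,z$ are pairwise adjacent, so together with $y$ they form a clique, and there are at most $4$ of them. On the other hand, the $d_v$ neighbors of a vertex $v$ contain no $5$-clique. By Tur\'an's theorem they span at most $\frac38d_v^2$ edges, and hence contain at least $\frac18d_v^2-\frac12d_v$ nonadjacent pairs. Counting induced paths $y,v,z$ in two ways gives
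$$\sum_v\Big(\frac{d_v^2}8-\frac{d_v}2\Big)\le4\binom x2,\qquad\text{so}\qquad\sum_vd_v^2\le20x^2 .$$
By Cauchy--Schwarz, $f_1\le\sqrt5\,x^{3/2}$.

Label the vertices by distinct elements of $\{1,\dots,x\}$. Being flag, $T$ is determined by its edges, which we list, with repetitions, as a sequence of $\lfloor\sqrt5\,x^{3/2}\rfloor$ pairs of labels. Hence $t(x)\le x^{2\sqrt5\,x^{3/2}}<e^{5x^{3/2}\log x}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}(i): many fns triangulations of a double}\label{sec:lower}
Fix $M,u,v,w$ as in \eqref{eq:seed}, and an orientation of $M$. Put $q=2\chi(M)-5$, which is positive by Lemma~\ref{lem:euler}. Let $D$ be the closed star of $w$ in $M$, an oriented PL $4$-ball. For integers $1\le h\le m$, we make $h$ holes in a row of $2m$ copies of $M$, and glue two copies of the result in $h!$ ways.

\subsection*{Step 1: A row with $m$ marked balls}
Take copies $M^1,\dots,M^{2m}$ of $M$. As in~\cite{KNS}, join each $M^j$ to $M^{j+1}$ by a star connected sum, at $u$ for odd $j$ and at $v$ for even $j$, using the identity map of the link. The closed stars of $u,v,w$ are disjoint, so each gluing leaves the other stars intact. By Lemma~\ref{lem:sum} the result is a fns PL $4$-manifold $N$ with
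$$\chi(N)=2m\chi(M)-2(2m-1)=(q+1)m+2.$$
Give $M^j$ the orientation of $M$ for even $j$ and the opposite one for odd $j$. Consecutive copies then induce opposite orientations on the sphere between them, so $N$ is oriented.

For $1\le i\le m$ let $e_i:D\to N$ be the inclusion of $D$ into $M^{2i}$, and put $w_i=e_i(w)$. The maps $e_i$ preserve orientation and have disjoint images. A path from $w_i$ cannot leave $M^{2i}$ before it reaches the link of $u$ or $v$ in that copy, which takes at least $4$ steps. So $\{w_1,\dots,w_m\}$ is sparse.

\subsection*{Step 2: Gluing two rows by a permutation}
Let $B=N-\{w_1,\dots,w_h\}$, and let $N',B',e_i'$ be a second copy of $N,B,e_i$. For a permutation $\sigma$ of $\{1,\dots,h\}$, let $T_\sigma$ be the union of $B$ and $B'$ with the identifications
$$e_i(y)=e'_{\sigma(i)}(y)\qquad(y\in\partial D,\ 1\le i\le h).$$
This is a multiple star sum of $N$ and $N'$. By Lemma~\ref{lem:sum} it is a fns PL $4$-manifold, and
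\begin{equation}\label{eq:chi}
\chi(T_\sigma)=2\chi(N)-2h=2\big(qm+(m-h)+2\big).
\end{equation}

The PL type of $T_\sigma$ does not depend on $\sigma$. This follows from the disc theorem (see \cite[Chapter 3]{RS72}): two orientation preserving PL embeddings of an $n$-ball into the interior of a connected oriented PL $n$-manifold $W$, possibly with boundary, differ by a PL ambient isotopy fixing $\partial W$. Apply it $h$ times, each time with $W$ the complement in $N$ of the interiors of the balls already put in place. We get a PL homeomorphism $g$ of $N$ with $g\circ e_i=e_{\sigma(i)}$ for all $i\le h$. Then $g$ on $B$ and the identity on $B'$ form a PL homeomorphism $T_\sigma\to T_\id$.

Thus every $T_\sigma$ triangulates the double of $B$, which we denote by $X_{m,h}$.

\subsection*{Step 3: Counting isomorphism classes}
Fix one complex $T$ among the $T_\sigma$, and a vertex $y$ of $\partial D$. For each $\sigma$ with $T_\sigma\cong T$, choose an isomorphism $T_\sigma\to T$. It restricts to a pair of injective simplicial maps $\alpha:B\to T$ and $\alpha':B'\to T$, whose domains do not depend on $\sigma$. This pair determines $\sigma$, because
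$$\sigma(i)=j\iff\alpha(e_i(y))=\alpha'(e'_j(y)).$$
By Lemma~\ref{lem:rigid}, at most $(120f_4(T))^2$ permutations satisfy $T_\sigma\cong T$. Since $f_4(T)\le4mf_4(M)$, we conclude that
\begin{equation}\label{eq:count}
t(X_{m,h})\ge\frac{h!}{c\,m^2},\qquad\text{where } c=(480f_4(M))^2 .
\end{equation}

It remains to choose $m$ and $h$. Given $k$, let $M_k=X_{k+3,k+3}$. Then $\chi(M_k)=2q(k+3)+4$ by \eqref{eq:chi}, and $t(M_k)\ge k!$ for large $k$ by \eqref{eq:count}.

Given a large even $x$, write $x/2-2=qm+r$ with $0\le r<q$, and let $G_x=X_{m,m-r}$. Then $\chi(G_x)=x$ by \eqref{eq:chi}. Both $m$ and $m-r$ equal $x/(2q)-O(1)$, so \eqref{eq:count} gives $t(G_x)=2^{\Omega(x\log x)}$. \qed

\begin{remark}
The existence of non-aspherical fns $4$-manifolds, also proved in~\cite{KNS}, is visible in the same examples. If $h\ge2$, a boundary sphere of $B$ is crossed exactly once by some loop in the double $X_{m,h}$. This sphere is therefore nonzero in homology mod $2$, and so $\pi_3(X_{m,h})\neq0$.
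\end{remark}

\section{Proof of Theorem~\ref{thm:sharp}: linearly many facets}\label{sec:sharp}
Let $T$ be a fns $4$-manifold. If $\ell(\tau)=5$ for all triangles $\tau$, then the symmetry group of the $600$-cell acts transitively on the ordered facets at each vertex, and this bounds their number. In general, Lemma~\ref{lem:euler} limits how often the relations of this group fail. The argument is in the spirit of the theorem of Glebsky and Rivera~\cite{GR09} that an almost-action of a finite group is close to an action.

The group in question is the Coxeter group $H_4$, which has order $14400$; see \cite[Chapters 1 and 2]{Hum90}. It is the quotient $\Phi/K$ of the free group $\Phi$ on $s_1,s_2,s_3,s_4$ by the normal closure $K$ of the relators
$$s_i^2,\quad(s_is_j)^2\ \ (|i-j|\ge2),\quad(s_1s_2)^3,\quad(s_2s_3)^3,\quad(s_3s_4)^5 .$$
As $K$ has finite index in $\Phi$, it is finitely generated. Fix a finite generating set of $K$, and write each generator as a product of conjugates of relators and their inverses. Let $A$ be the total number of factors used. This number does not depend on $T$.

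Let $\mathcal F$ be the set of the $120f_4$ ordered facets $(v_0,\dots,v_4)$ of $T$. We let $\Phi$ act on $\mathcal F$ by the usual flag moves. For $i=1,2,3$, the generator $s_i$ exchanges $v_i$ and $v_{i+1}$. The generator $s_4$ replaces $v_4$ by the other vertex that completes $v_0v_1v_2v_3$ to a facet. These moves fix $v_0$, and any two facets containing $v_0$ are joined by a sequence of facets in which consecutive ones share a tetrahedron containing $v_0$. Hence there are exactly $f_0$ orbits.

All relators but the last act trivially. Indeed, each $s_i$ is an involution, $s_1,s_2,s_3$ are adjacent transpositions, and $s_4$ commutes with reordering $v_1,v_2,v_3$. The element $s_3s_4$ moves the directed edge $(v_3,v_4)$ one step around the link of the triangle $\tau=v_0v_1v_2$. So $(s_3s_4)^5$ fixes $(v_0,\dots,v_4)$ unless $\ell(\tau)\ge6$. A triangle $\tau$ occurs as $v_0v_1v_2$ in $12\ell(\tau)$ ordered facets. By Lemma~\ref{lem:euler}, the number of elements of $\mathcal F$ moved by any one relator is therefore at most
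$$\sum_{\ell(\tau)\ge6}12\ell(\tau)\le72\sum_\tau(\ell(\tau)-5)=720(\chi-f_0).$$

The same bound holds for conjugates and inverses of relators. So all but at most $720A(\chi-f_0)$ elements of $\mathcal F$ are fixed by the whole of $K$. An element fixed by $K$ lies in an orbit of size at most $[\Phi:K]=14400$, so there are at most $14400f_0$ such elements. Hence
$$120f_4\le14400f_0+720A(\chi-f_0),$$
and $f_4\le C\chi$ with $C=\max(120,6A)$.

Finally, if $\chi(T)=x$, label the vertices by distinct elements of $\{1,\dots,x\}$ and list the facets, with repetitions, as a sequence of $Cx$ quintuples of labels. The list determines $T$, so $t(x)\le x^{5Cx}$. \qed

\section{Concluding remarks}\label{sec:open}
Problem 4.3 of~\cite{KNS} asks whether the triangulations constructed there are PL-homeomorphic. Step 2 shows that those constructed here are, so Theorem~\ref{thm:main}(i) holds within a single PL structure on each manifold.

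By Theorems~\ref{thm:main}(i) and~\ref{thm:sharp}, both $\log t(x)$ and $\log t(G_x)$ are $\Theta(x\log x)$ for even $x$. The constants we obtain are far apart.

\begin{prob}
Does $\log t(x)/(x\log x)$ converge as $x\to\infty$ through the even integers?
\end{prob}

The hyperbolic quotients used for \eqref{eq:seed} have $\chi=f_0$ and $f_4=120f_0$, so the constant in Theorem~\ref{thm:sharp} is at least $120$.

\begin{prob}
What is the supremum of $f_4/\chi$ over all fns $4$-manifolds?
\end{prob}

\end{document}
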